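\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\Om}{\Omega}
\newcommand{\dOm}{{\partial\Omega}}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\allowdisplaybreaks \numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of a Multi-Dimensional Jost--Pais Formula]
{A Short Proof of the Jost--Pais Formula \\ for Dirichlet-to-Neumann Maps}
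\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy, Mitrea, and Zinchenko expressed the quotient of the Neumann and
Dirichlet modified Fredholm perturbation determinants of a possibly
non-self-adjoint Schr\"odinger operator in $L^2(\Om)$, $\Om\subset\bbR^n$,
$n=2,3$, through Dirichlet-to-Neumann maps on $\dOm$. We give a short proof of
their formula for the same class of potentials. The proof works with
$H^1$-solutions and Hilbert--Schmidt operators. It needs no $H^2$-regularity, no
fractional Sobolev spaces, and no approximation of the potential. As a
by-product, the formula holds on every Lipschitz domain with compact boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The model for the result of this paper is one-dimensional. Let $H_{0,+}^D$ and
$H_{0,+}^N$ be the Dirichlet and Neumann Laplacians on $(0,\infty)$, and factor
a complex potential $V\in L^1((0,\infty))$ as
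\begin{equation}
V=uv, \quad u=e^{i\arg(V)}|V|^{1/2}, \quad v=|V|^{1/2}.  \label{1.1}
\end{equation}
For $\Im(z^{1/2})>0$, let $f_+(z,\cdot)$ be the solution of $-f''+Vf=zf$ which
behaves like $e^{iz^{1/2}x}$ at infinity. The formula of Jost and Pais
\cite{JP51} and its Neumann counterpart read
\begin{align}
\det\Big(I+\ol{u\big(H_{0,+}^D-z\big)^{-1}v}\,\Big)&=f_+(z,0), \\
\det\Big(I+\ol{u\big(H_{0,+}^N-z\big)^{-1}v}\,\Big)&=f_+'(z,0)/(iz^{1/2}).
\end{align}
Hence the quotient of the two determinants equals the Weyl--Titchmarsh function
$f_+'(z,0)/f_+(z,0)$ divided by its value $iz^{1/2}$ for $V=0$.

On a domain $\Om\subset\bbR^n$ these two functions become the
Dirichlet-to-Neumann maps $M_\Om^D(z)$ and $M_{0,\Om}^D(z)$ of $-\Delta+V-z$ and
$-\Delta-z$. Let $H_{0,\Om}^D$ and $H_{0,\Om}^N$ be the Dirichlet and Neumann
Laplacians, $H_\Om^D$ the Dirichlet realization of $-\Delta+V$, and $\ga_D$,
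$\ga_N$ the Dirichlet and Neumann traces. Set
\begin{align}
T_1(z)&=\ga_N\big(H_\Om^D-z\big)^{-1}V
\big[\ga_D\big(H_{0,\Om}^N-\ol z\big)^{-1}\big]^*,  \label{1.4} \\
T_2(z)&=\ga_N\big(H_{0,\Om}^D-z\big)^{-1}V\big(H_\Om^D-z\big)^{-1}V
\big[\ga_D\big(H_{0,\Om}^N-\ol z\big)^{-1}\big]^*,  \label{1.5}
\end{align}
where the resolvents are extended from $L^2(\Om)$ as weak solution operators
(see Sections \ref{s2} and \ref{s3}). With $u,v$ as in \eqref{1.1}, we prove the
following.

\begin{theorem}\label{t1.1}
Let $\Om\subset\bbR^n$, $n=2,3$, be a Lipschitz domain with compact, nonempty
boundary. Let $V\in L^p(\Om)$, where $4/3<p\le2$ if $n=2$ and $3/2<p\le 2$ if
$n=3$, and let
$z\notin\si\big(H_\Om^D\big)\cup\si\big(H_{0,\Om}^D\big)\cup
\si\big(H_{0,\Om}^N\big)$. Then $T_1(z)$ is Hilbert--Schmidt and $T_2(z)$ is
trace class in $L^2(\dOm)$,
\begin{equation}
M_\Om^D(z)M_{0,\Om}^D(z)^{-1}=I-T_1(z),  \label{1.6}
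\end{equation}
and
\begin{align}
\frac{\det_2\Big(I+\ol{u\big(H_{0,\Om}^N-z\big)^{-1}v}\,\Big)}
{\det_2\Big(I+\ol{u\big(H_{0,\Om}^D-z\big)^{-1}v}\,\Big)}
&={\det}_2\big(I-T_1(z)\big)\,e^{\tr(T_2(z))}  \label{1.7} \\
&={\det}_2\big(M_\Om^D(z)M_{0,\Om}^D(z)^{-1}\big)\,e^{\tr(T_2(z))}.
\label{1.8}
\end{align}
\end{theorem}

For Lipschitz domains which are of class $C^{1,r}$ with $r>1/2$, or convex, or
satisfy a uniform exterior ball condition, this is the main result of Gesztesy,
Mitrea, and Zinchenko \cite[Theorem 4.2]{GMZ08}. Formula \eqref{1.7} for
$V\in L^2(\Om)$ and a smaller class of domains goes back to \cite{GLMZ05}. The
paper \cite{GMZ07} treats all $n\ge2$ and the determinants $\det_k$, a
generality we do not pursue, and \cite{GMZ10} treats Lipschitz domains with
nonlocal trace class interactions.

The proofs in \cite{GMZ07}, \cite{GMZ08} have four main components:
$H^2$-regularity for both Laplacians combined with interpolation; Schatten class
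bounds for fractional powers of the resolvents; well-posedness of the boundary
value problems in $H^{3/2}(\Om)$, obtained from nontangential maximal function
estimates; and a limiting argument starting from bounded potentials. None of
these is used here.

Instead we write $V=ab$ with $a\in L^2(\Om)$ and use the fact that a bounded map
into $L^\infty$, multiplied by a square integrable function, is
Hilbert--Schmidt. The three bounds required for this (Lemma \ref{l2.3}) are
obtained by integrating powers of $t$ in estimates for the heat semigroup. The
only boundary regularity needed is Lemma \ref{l2.2}, which we prove by
translating the solution. Identities \eqref{1.6} and \eqref{1.7} then take a few
lines each.

Several ideas are borrowed. The algebraic pattern (factor the difference of the
two resolvents through the boundary, as in Nakamura \cite{Na01}, apply the
product rule for $\det_2$, and commute the factors) is that of \cite{GLMZ05},
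\cite{GMZ08}. An unsymmetric splitting of $V$ with the exponent $1/(n+1)$, and
the perturbative ansatz in the proof of Theorem \ref{t3.2}, also occur in
\cite{GMZ08}. Lemma \ref{l2.2} is a version of a classical theorem of Ne\v{c}as
\cite[Ch.\ 5]{Ne12}, \cite[Theorem 4.24]{Mc00}, usually derived from the Rellich
identity. Our proof of it follows Nirenberg's method of translations in the
variational form that Savar\'e \cite{Sa98} developed for Lipschitz domains.

We close with some notation. The norms of $L^s(\Om)$ and $L^2(\dOm)$ are written
$\|\cdot\|_s$ and $\|\cdot\|_{\dOm}$, and $\|\cdot\|_{s\to s'}$ is the operator
norm from $L^s(\Om)$ to $L^{s'}(\Om)$. The symbols $\cB$, $\cB_1$, $\cB_2$ stand
for bounded, trace class, and Hilbert--Schmidt operators, $\si(\cdot)$ for the
spectrum, and $I$ for any identity operator. A function is identified with the
operator of multiplication by it. Constants $C$ may depend on $\Om$, $z$, and
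the exponents involved.

\section{Dirichlet and Neumann Laplacians on Lipschitz Domains}\label{s2}

This section contains all the estimates of the paper. We treat the Laplacians
first and bring in the potential at the end.

\begin{hypothesis}\label{h2.1}
Let $n\in\{2,3\}$, and let $\Om\subset\bbR^n$ be a $($possibly unbounded\,$)$
Lipschitz domain whose boundary is compact and nonempty.
\end{hypothesis}

We use the following textbook facts (see \cite[Ch.\ 1]{Gr85},
\cite[Ch.\ 3]{Mc00}). The space $H^1(\Om)$ embeds into $L^s(\Om)$ for
$2\le s<\infty$ if $n=2$ and for $2\le s\le6$ if $n=3$. In particular,
$L^q(\Om)\subset H^1(\Om)^*$ for $6/5\le q\le2$. The trace
$\ga_D\colon H^1(\Om)\to L^2(\dOm)$ has kernel $H_0^1(\Om)$, its range contains
the dense subspace $H^1(\dOm)$, and
\begin{equation}
\|\ga_Dw\|_{\dOm}^2\le C\|w\|_2\|w\|_{H^1(\Om)}, \qquad
\|\ga_Dw\|_{L^\infty(\dOm)}\le\|w\|_\infty.  \label{2.1}
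\end{equation}
The Neumann trace is defined by Green's formula. If $w\in H^1(\Om)$ and
$\Delta w\in L^2(\Om)+L^q(\Om)$ with $6/5\le q\le 2$, then
$\ga_Nw=g\in L^2(\dOm)$ means
\begin{equation}
\int_\Om(\nabla w\cdot\nabla\phi+\phi\,\Delta w)=\int_{\dOm}g\,\ga_D\phi,
\quad \phi\in H^1(\Om).  \label{2.2}
\end{equation}
Whether or not such a $g$ exists, the left-hand side depends on $\phi$ only
through $\ga_D\phi$.

Let $H_{0,\Om}^D$ and $H_{0,\Om}^N$ be the self-adjoint operators of the form
$\|\nabla w\|_2^2$ on $H_0^1(\Om)$ and $H^1(\Om)$, respectively. For $z$ in both
resolvent sets, put
\begin{equation}
R_D=\big(H_{0,\Om}^D-z\big)^{-1}, \quad R_N=\big(H_{0,\Om}^N-z\big)^{-1}, \quad
P=\big[\ga_D\big(H_{0,\Om}^N-\ol z\big)^{-1}\big]^*.
\end{equation}
By the spectral theorem, each resolvent extends to an isomorphism from the dual
of the form domain onto the form domain. We use the same symbols for these
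extensions, so that $P=R_N\ga_D^*$. Thus, for $F\in L^2(\Om)+L^q(\Om)$ and
$g\in L^2(\dOm)$, the function $R_DF$ is the unique solution of
$(-\Delta-z)w=F$ in $H_0^1(\Om)$, and for $w\in H^1(\Om)$,
\begin{equation}
(-\Delta-z)w=F, \;\; \ga_Nw=g \quad\text{if and only if}\quad w=R_NF+Pg.
\label{2.4}
\end{equation}

\begin{lemma}\label{l2.2}
Assume Hypothesis \ref{h2.1}, and let $w\in H^1(\Om)$ with
$\Delta w\in L^2(\Om)$. Then $\ga_Dw\in H^1(\dOm)$ if and only if
$\ga_Nw\in L^2(\dOm)$, and in that case
\begin{equation}
\|\ga_Nw\|_{\dOm}^2\le C\big(\|\ga_Dw\|_{H^1(\dOm)}^2+\|w\|_{H^1(\Om)}^2
+\|w\|_{H^1(\Om)}\|\Delta w\|_2\big).  \label{2.5}
\end{equation}
\end{lemma}

\begin{proof}
For $\chi\in C_0^\infty(\bbR^n)$ one has
$\|\Delta(\chi w)\|_2\le C_\chi(\|\Delta w\|_2+\|w\|_{H^1(\Om)})$ and, if
$\ga_Nw$ exists, $\ga_N(\chi w)=\chi\ga_Nw+(\partial_\nu\chi)\ga_Dw$. By a
partition of unity we may therefore assume that $w$ has bounded support and that
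$\Om=\{(x',x_n)\,|\,x_n>\psi(x')\}$ with $\psi$ Lipschitz. For $h>0$, put
\[
\Sigma_h=\{0<x_n-\psi(x')<h\}, \qquad m(h)=\int_{\Sigma_h}|\nabla w|^2,
\]
and let $f(x')=(\ga_Dw)(x',\psi(x'))$ and $\kappa=\|\Delta w\|_2\|\nabla w\|_2$.
We show that each of the two conditions is equivalent to $m(h)=O(h)$. For
$\wti w\in H^1(\Om)$ and $d=\wti w-w$,
\begin{equation}
\|\nabla d\|_2^2=\|\nabla\wti w\|_2^2-\|\nabla w\|_2^2
-2\Re\int_\Om\nabla w\cdot\nabla\ol d.  \label{2.6}
\end{equation}
Both choices of $\wti w$ below satisfy $\|d\|_2\le h\|\nabla w\|_2$, by
integration in the variable $x_n$.

Suppose $f\in H^1(\bbR^{n-1})$. Take $\wti w(x)=f(x')$ on $\Sigma_h$ and
$\wti w(x)=w(x',x_n-h)$ above $\Sigma_h$. Then $d\in H_0^1(\Om)$, so \eqref{2.6}
gives $\|\nabla d\|_2^2\le h\|\nabla f\|_{L^2}^2+2h\kappa$. Since $w=f-d$ on
$\Sigma_h$,
\begin{equation}
m(h)\le4h\big(\|\nabla f\|_{L^2}^2+\kappa\big).  \label{2.7}
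\end{equation}

Suppose $\ga_Nw=g\in L^2(\dOm)$. Take $\wti w(x)=w(x',x_n+h)$. Then
$\|\nabla\wti w\|_2^2-\|\nabla w\|_2^2=-m(h)$ and
$\|\ga_Dd\|_{\dOm}^2\le Chm(h)$. By \eqref{2.2} and \eqref{2.6},
$m(h)\le2h\kappa+C\|g\|_{\dOm}(hm(h))^{1/2}$, so again $m(h)=O(h)$.

Conversely, suppose $m(h)\le\mu h$ for all $h>0$. The averages
$h^{-1}\int_0^hw(x',\psi(x')+s)\,ds$ tend to $f$ in $L^2(\bbR^{n-1})$ as
$h\downarrow0$, and their gradients have squared $L^2$-norm at most $C\mu$.
Hence $f\in H^1(\bbR^{n-1})$. Next, for $\phi\in C_0^\infty(\bbR^n)$, the
left-hand side $\ell(\phi)$ of \eqref{2.2} is unchanged when $\phi$ is
multiplied by $\eta_h=\max\{0,1-(x_n-\psi(x'))/h\}$. As $h\downarrow0$, only the
term containing $\nabla\eta_h$ survives, and so
\[
|\ell(\phi)|\le C\limsup_{h\downarrow0}h^{-1}m(h)^{1/2}\|\phi\|_{L^2(\Sigma_h)}
\le C\mu^{1/2}\|\ga_D\phi\|_{\dOm}.
\]
By the Riesz representation theorem, $\ga_Nw\in L^2(\dOm)$ and
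$\|\ga_Nw\|_{\dOm}^2\le C\mu$. With \eqref{2.7} this gives \eqref{2.5}.
\end{proof}

Two more classical facts are needed. First, if $(X,\omega)$ is $\sigma$-finite
and $T\colon L^2(\Om)\to L^\infty(X)$ is bounded, then $T$ has an integral
kernel with $\|T(x,\cdot)\|_2\le\|T\|$ for a.e.\ $x$ (Dunford and Pettis
\cite{DP40}). Consequently,
\begin{equation}
\|cT\|_{\cB_2}\le\|c\|_{L^2(X)}\|T\|, \quad c\in L^2(X).  \label{2.8}
\end{equation}
Second, both heat semigroups $S_t^D=e^{-tH_{0,\Om}^D}$ and
$S_t^N=e^{-tH_{0,\Om}^N}$ obey Nash's bound
\begin{equation}
\|S_t\|_{2\to\infty}=\|S_t\|_{1\to2}\le Ct^{-n/4}, \quad 0<t\le1  \label{2.9}
\end{equation}
(see \cite[Sect.\ 2.4]{Da89}). We recall the reason. Stein's extension operator
\cite[Ch.\ VI]{St70} carries the inequality
$\|w\|_2^{2+4/n}\le C\|w\|_{H^1}^2\|w\|_1^{4/n}$ from $\bbR^n$ to $\Om$. As
$S_t$ is an $L^1$-contraction, $y(t)=\|e^{-t}S_tF\|_2^2$ then satisfies
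$y'\le-C^{-1}y^{1+2/n}$ whenever $F\in L^1\cap L^2$ and $\|F\|_1=1$.

\begin{lemma}\label{l2.3}
Assume Hypothesis \ref{h2.1}. Let
$z\notin\si\big(H_{0,\Om}^D\big)\cup\si\big(H_{0,\Om}^N\big)$,
$2n/(n+1)<q\le2$, and $2<r<\infty$. Then$:$ \\
$(i)$ $R_D,R_N\in\cB\big(L^q(\Om),L^\infty(\Om)\big)$. \\
$(ii)$ $\ga_NR_D\in\cB\big(L^q(\Om),L^2(\dOm)\big)$. \\
$(iii)$ $aP\in\cB_2\big(L^2(\dOm),L^2(\Om)\big)$ for every
$a\in L^2(\Om)\cap L^r(\Om)$.
\end{lemma}

\begin{proof}
Let $0<t\le1$. For either boundary condition,
\begin{equation}
R=\int_0^1e^{tz}S_t\,dt+e^zS_1R.  \label{2.10}
\end{equation}
Interpolating \eqref{2.9} with $\|S_t\|_{2\to2}\le1$ gives
\begin{equation}
\|S_t\|_{q\to2}\le Ct^{-\delta}, \qquad
\delta=\frac n2\Big(\frac1q-\frac12\Big)<\frac14.  \label{2.11}
\end{equation}
By the spectral theorem, $\|S_tF\|_{H^1(\Om)}\le Ct^{-1/2}\|F\|_2$ and
$\|\Delta S_tF\|_2\le t^{-1}\|F\|_2$. Hence \eqref{2.1} and \eqref{2.5} yield
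\begin{equation}
\big\|\ga_DS_t^NF\big\|_{\dOm}\le Ct^{-1/4}\|F\|_2, \qquad
\big\|\ga_NS_t^DF\big\|_{\dOm}\le Ct^{-3/4}\|F\|_2.  \label{2.12}
\end{equation}

$(i)$, $(ii)$. For $F\in L^q(\Om)\cap L^2(\Om)$, writing $S_t=S_{t/2}S_{t/2}$
gives
\[
\|S_tF\|_\infty\le Ct^{-n/4-\delta}\|F\|_q, \qquad
\big\|\ga_NS_t^DF\big\|_{\dOm}\le Ct^{-3/4-\delta}\|F\|_q.
\]
Both powers of $t$ are integrable, and $\|RF\|_2\le C\|F\|_q$. So \eqref{2.10}
gives the two bounds for such $F$. Here $\ga_N$ may be moved under the integral,
because $\int_\varepsilon^1e^{tz}S_tF\,dt=(e^{\varepsilon z}S_\varepsilon
-e^zS_1)RF$ converges as $\varepsilon\downarrow0$ in the graph norm of
$H_{0,\Om}^D$, for which $\ga_N$ is continuous by \eqref{2.5}. Since
$R\colon L^q(\Om)\to H^1(\Om)$ is bounded, the bounds and \eqref{2.2} extend to
all $F\in L^q(\Om)$ by density.

$(iii)$. Put $E_t=\big(\ga_DS_t^N\big)^*$. Applying $\ga_D$ to \eqref{2.10} at
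$\ol z$ and taking adjoints, we obtain
\[
P=\int_0^1e^{tz}E_t\,dt+e^zS_1^NP.
\]
By \eqref{2.8} and \eqref{2.9}, $aS_1^N\in\cB_2$. It remains to show that
$\|aE_t\|_{\cB_2}$ is integrable. For a function $c$ on $\Om$,
\[
\|cE_t\|_{\cB_2}\le Ct^{-(n+1)/4}\|c\|_2, \qquad
\|cE_t\|_{\cB_2}\le Ct^{-n/4}\|c\|_\infty.
\]
The first bound follows from $cE_t=\big(cS_{t/2}^N\big)E_{t/2}$, \eqref{2.8},
\eqref{2.9}, and \eqref{2.12}. The second follows from \eqref{2.8} with
$X=\dOm$, which has finite measure, since $\ga_DS_t^N$ maps $L^2(\Om)$ into
$L^\infty(\dOm)$ with norm at most $Ct^{-n/4}$. Apply the first bound to the
part of $a$ where $|a|>t^{-1/8}$, whose $L^2$-norm is at most
$t^{(r-2)/16}\|a\|_r^{r/2}$, and the second to the remaining part. This gives
\[
\|aE_t\|_{\cB_2}\le C\big(t^{-(n+1)/4+(r-2)/16}\|a\|_r^{r/2}+t^{-n/4-1/8}\big),
\]
which is integrable over $(0,1)$ because $n\le3$ and $r>2$.
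\end{proof}

We now add the potential. The next condition is the one in Theorem \ref{t1.1}.

\begin{hypothesis}\label{h2.4}
In addition to Hypothesis \ref{h2.1}, let $V\in L^p(\Om)$ with
$2n/(n+1)<p\le2$.
\end{hypothesis}

Since $p>n/2$, the potential is infinitesimally form bounded, and $H_\Om^D$
denotes the form sum. It acts as $-\Delta+V$ on the set of $w\in H_0^1(\Om)$
with $(-\Delta+V)w\in L^2(\Om)$. We factor
\begin{equation}
V=ab, \qquad b=(1+|V|)^{1/(n+1)}, \quad a=V/b.  \label{2.13}
\end{equation}

\begin{corollary}\label{c2.5}
Assume Hypothesis \ref{h2.4} and let
$z\notin\si\big(H_{0,\Om}^D\big)\cup\si\big(H_{0,\Om}^N\big)$. Then
\[
K_D=aR_Db, \quad K_N=aR_Nb, \quad A=aP
\]
are Hilbert--Schmidt, $B=\ga_NR_Db\colon L^2(\Om)\to L^2(\dOm)$ is bounded, and
\begin{equation}
K_N=K_D-AB.  \label{2.14}
\end{equation}
\end{corollary}

\begin{proof}
From $|a|\le\min\{|V|,|V|^{n/(n+1)}\}$ we get $|a|^2\le|V|^p$ and
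$|a|^r\le|V|^p$, where $r=(n+1)p/n>2$. From
$0\le b-1\le|V|^{1/(n+1)}$ and H\"older's inequality, $b$ maps $L^2(\Om)$
boundedly into $L^2(\Om)+L^q(\Om)$, where
\[
\frac1q=\frac12+\frac1{(n+1)p}<\frac{n+1}{2n}.
\]
The assertions on $K_D$, $K_N$, $A$, and $B$ now follow from Lemma \ref{l2.3}
(for the exponents $2$ and $q$) and \eqref{2.8}. For $F\in L^2(\Om)$,
\eqref{2.4} applied to $w=R_DbF$ gives $R_DbF=R_NbF+PBF$. Multiplying by $a$
proves \eqref{2.14}.
\end{proof}

\section{Boundary Value Problems and Dirichlet-to-Neumann Maps}\label{s3}

In this section we express $T_1(z)$, $T_2(z)$, and the Dirichlet-to-Neumann maps
through $A$, $B$, and $K_D$. From now on,
\begin{equation}
z\in\bbC\big\backslash\big(\si\big(H_\Om^D\big)\cup\si\big(H_{0,\Om}^D\big)
\cup\si\big(H_{0,\Om}^N\big)\big).  \label{3.1}
\end{equation}

\begin{lemma}\label{l3.1}
Assume Hypothesis \ref{h2.4} and \eqref{3.1}. Then $I+K_D$ is boundedly
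invertible. For $F\in L^2(\Om)$, the unique solution $w\in H_0^1(\Om)$ of
$(-\Delta+V-z)w=bF$ is $w=R_Db(I+K_D)^{-1}F$.
\end{lemma}

\begin{proof}
Uniqueness holds because $z$ is not an eigenvalue of $H_\Om^D$. For
$F\in L^2(\Om)$,
\begin{equation}
(-\Delta+V-z)R_DbF=bF+baR_DbF=b(I+K_D)F.  \label{3.2}
\end{equation}
If $(I+K_D)F=0$, uniqueness gives $R_DbF=0$, and hence $F=0$. As $K_D$ is
compact, $I+K_D$ is invertible, and \eqref{3.2} gives the solution.
\end{proof}

We denote this solution by $\big(H_\Om^D-z\big)^{-1}bF$. Since $b\ge1$, this
extends the resolvent from $L^2(\Om)$ to $bL^2(\Om)$. Put
$L=(I+K_D)^{-1}A\in\cB_2$. Since $VP=bA$, we have
$\big(H_\Om^D-z\big)^{-1}VP=R_DbL$, and \eqref{1.4}, \eqref{1.5} become
\begin{equation}
T_1(z)=BL\in\cB_2\big(L^2(\dOm)\big), \qquad
T_2(z)=BK_DL\in\cB_1\big(L^2(\dOm)\big).  \label{3.3}
\end{equation}

For $f\in H^1(\dOm)$, the Dirichlet-to-Neumann map is defined by
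$M_\Om^D(z)f=-\ga_Nw$, where
\begin{equation}
(-\Delta+V-z)w=0, \quad w\in H^1(\Om), \quad \ga_Dw=f.  \label{3.4}
\end{equation}
The map $M_{0,\Om}^D(z)$ is defined in the same way with $V=0$. By \eqref{3.1},
each of the two problems has at most one solution.

\begin{theorem}\label{t3.2}
Assume Hypothesis \ref{h2.4} and \eqref{3.1}. Then $M_{0,\Om}^D(z)$ and
$M_\Om^D(z)$ are well-defined bounded operators from $H^1(\dOm)$ to $L^2(\dOm)$.
The first is bijective, and
\begin{equation}
M_\Om^D(z)M_{0,\Om}^D(z)^{-1}=I-T_1(z).  \label{3.5}
\end{equation}
\end{theorem}

\begin{proof}
Let $f\in H^1(\dOm)$, and choose $\Phi\in H^1(\Om)$ with trace $f$ and
$\|\Phi\|_{H^1(\Om)}\le C\|f\|_{H^1(\dOm)}$. Then
$w_0=\Phi-R_D(-\Delta-z)\Phi$ solves \eqref{3.4} with $V=0$. By Lemma
\ref{l2.2}, $g=\ga_Nw_0$ lies in $L^2(\dOm)$ and depends boundedly on $f$. By
\eqref{2.4}, $w_0=Pg$, so $M_{0,\Om}^D(z)$ is injective. It is also surjective:
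for every $\wti g\in L^2(\dOm)$, Lemma \ref{l2.2} gives
$\ga_DP\wti g\in H^1(\dOm)$, and $M_{0,\Om}^D(z)\ga_DP\wti g=-\wti g$.

Now put $w=Pg-R_DbLg$. Then $\ga_Dw=f$ and, by \eqref{3.2},
\[
(-\Delta+V-z)w=VPg-bAg=0, \qquad \ga_Nw=g-BLg.
\]
As $g=-M_{0,\Om}^D(z)f$, this says that
$M_\Om^D(z)f=(I-T_1(z))M_{0,\Om}^D(z)f$.
\end{proof}

\section{The Jost--Pais Formula in Dimensions Two and Three}\label{s4}

We first record two properties of $\det_2$ (see \cite[Ch.\ 9]{Si05}). For
$X,Y\in\cB_2$,
\begin{equation}
{\det}_2\big((I+X)(I+Y)\big)={\det}_2(I+X)\,{\det}_2(I+Y)\,e^{-\tr(XY)}.
\label{4.1}
\end{equation}
Moreover, $\det_2(I+\lambda X)$ is an entire function of $\lambda$ which equals
$\exp\big(-\sum_{j\ge2}(-\lambda)^j\tr(X^j)/j\big)$ near $\lambda=0$. Therefore
\begin{equation}
{\det}_2(I+X) \text{ depends only on the numbers } \tr(X^j), \; j\ge2.
\label{4.2}
\end{equation}
This allows us to replace the factorization \eqref{1.1} by \eqref{2.13}.

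\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h2.4} and \eqref{3.1}, and let $R\in\{R_D,R_N\}$. Then
$\ol{uRv}\in\cB_2$ and $\det_2\big(I+\ol{uRv}\big)=\det_2(I+aRb)$.
\end{lemma}

\begin{proof}
By Lemma \ref{l2.3}\,$(i)$ with $q=2$, $R$ has an integral kernel $G$, and
$G(x,y)=G(y,x)$ a.e.\ because the bilinear form
$\int_\Om(\nabla w\cdot\nabla\phi-zw\phi)$ is symmetric. The kernels of $aRb$
and $uRv$ are
\[
k(x,y)=a(x)G(x,y)b(y), \qquad \wti k(x,y)=u(x)G(x,y)v(y).
\]
By Corollary \ref{c2.5}, $k\in L^2(\Om\times\Om)$. Since
$|\wti k(x,y)|^2=|k(x,y)|\,|k(y,x)|$, also $\wti k\in L^2(\Om\times\Om)$. For
$j\ge2$, the trace of the $j$th power of either operator equals the absolutely
convergent integral
\[
\int_{\Om^j}V(x_1)G(x_1,x_2)V(x_2)G(x_2,x_3)\cdots V(x_j)G(x_j,x_1)\,
dx_1\cdots dx_j.
\]
Now apply \eqref{4.2}.
\end{proof}

The following statement contains Theorem \ref{t1.1}.

\begin{theorem}\label{t4.2}
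Assume Hypothesis \ref{h2.4} and \eqref{3.1}. Then
$\det_2\big(I+\ol{uR_Dv}\big)\ne0$,
\[
I-M_\Om^D(z)M_{0,\Om}^D(z)^{-1}=T_1(z)\in\cB_2\big(L^2(\dOm)\big), \qquad
T_2(z)\in\cB_1\big(L^2(\dOm)\big),
\]
and \eqref{1.7}, \eqref{1.8} hold.
\end{theorem}

\begin{proof}
The displayed assertions are \eqref{3.3} and \eqref{3.5}. By \eqref{2.14},
$I+K_N=(I+K_D)(I-LB)$, so \eqref{4.1} gives
\[
{\det}_2(I+K_N)={\det}_2(I+K_D)\,{\det}_2(I-LB)\,e^{\tr(K_DLB)}.
\]
Here $\det_2(I+K_D)\ne0$ by Lemma \ref{l3.1}. By cyclicity of the trace,
\eqref{4.2}, and \eqref{3.3},
\[
{\det}_2(I-LB)={\det}_2(I-BL)={\det}_2(I-T_1(z)), \qquad
\tr(K_DLB)=\tr(T_2(z)).
\]
Lemma \ref{l4.1} now yields \eqref{1.7}, and \eqref{3.5} turns it into
\eqref{1.8}.
\end{proof}

The lower bound on $p$ has a simple meaning in this proof. It is the condition
under which \eqref{2.13} gives both $r>2$, so that $A$ is Hilbert--Schmidt, and
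$\delta<1/4$, so that $B$ is bounded.

\begin{remark}\label{r4.3}
Some of the operators above are introduced differently in \cite{GMZ08}. We check
that, on the domains considered there, the definitions agree, so that Theorem
\ref{t4.2} contains \cite[Theorem 4.2]{GMZ08}.

$(i)$ The Laplacians of \cite{GMZ08} are self-adjoint operators with domains in
$H^2(\Om)$. By Green's formula they are restrictions of ours, and hence equal to
ours. The trace \eqref{2.2} is the weak Neumann trace of \cite{GMZ08}, which
extends the strong one.

$(ii)$ In \cite{GMZ08}, $H_\Om^D$ is defined through Kato's formula
$R_D-R_Dv\big(I+\ol{uR_Dv}\big)^{-1}uR_D$ for its resolvent. By the computation
\eqref{3.2} with $(u,v)$ in place of $(a,b)$, this operator maps $F\in L^2(\Om)$
to a solution of $(-\Delta+V-z)w=F$ in $H_0^1(\Om)$. So it is the resolvent of
the form sum.

$(iii)$ In \cite{GMZ08}, the expressions \eqref{1.4}, \eqref{1.5} carry closure
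bars. They are evaluated as the products \eqref{3.3} of bounded operators, with
$|V|^{1/(n+1)}$ in place of $b$. This function maps $L^2(\Om)$ into $L^q(\Om)$,
and \eqref{3.2} holds for it as well. Thus, for either factorization,
$T_1(z)g=\ga_Ny$ and $T_2(z)g=\ga_NR_DVy$, where $y\in H_0^1(\Om)$ is the unique
solution of $(-\Delta+V-z)y=VPg$.

$(iv)$ For singular $V$, \cite{GMZ08} defines $M_\Om^D(z)f$ as the Neumann trace
of $\big[\ga_N\big(\big(H_\Om^D-z\big)^{-1}\big)^*\big]^*f$. Let $w$ solve
\eqref{3.4}, let $F\in L^2(\Om)$, and put
$y=\big(\big(H_\Om^D-z\big)^{-1}\big)^*F$. Then
$\ol y=\big(H_\Om^D-z\big)^{-1}\ol F\in H_0^1(\Om)$, and \eqref{2.2} for $\ol y$
with $\phi=w$ gives $-\int_\Om\ol F\,w=\int_{\dOm}\ol{\ga_Ny}\,f$. Hence the
function in question is $-w$, and the two definitions of $M_\Om^D(z)$ coincide.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Da89} E.~B.~Davies, {\it Heat Kernels and Spectral Theory}, Cambridge
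University Press, Cambridge, 1989.

\bibitem{DP40} N.~Dunford and B.~J.~Pettis, {\it Linear operations on summable
functions}, Trans. Amer. Math. Soc. {\bf 47}, 323--392 (1940).

\bibitem{GLMZ05} F.~Gesztesy, Y.~Latushkin, M.~Mitrea, and M.~Zinchenko,
{\it Non-self-adjoint operators, infinite determinants, and some applications},
Russ. J. Math. Phys. {\bf 12}, 443--471 (2005); arXiv:math/0511371.

\bibitem{GMZ07} F.~Gesztesy, M.~Mitrea, and M.~Zinchenko, {\it Variations on a
theme of Jost and Pais}, J. Funct. Anal. {\bf 253}, 399--448 (2007);
arXiv:0705.3510.

\bibitem{GMZ08} F.~Gesztesy, M.~Mitrea, and M.~Zinchenko, {\it On
Dirichlet-to-Neumann maps and some applications to modified Fredholm
determinants}, in {\it Methods of Spectral Analysis in Mathematical Physics},
Operator Theory: Advances and Applications, Vol.~186, Birkh\"auser, Basel, 2008,
pp.~191--215; arXiv:1002.0389.

\bibitem{GMZ10} F.~Gesztesy, M.~Mitrea, and M.~Zinchenko, {\it On
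Dirichlet-to-Neumann maps, nonlocal interactions, and some applications to
Fredholm determinants}, Few-Body Systems {\bf 47}, 49--64 (2010);
arXiv:1002.0390.

\bibitem{Gr85} P.~Grisvard, {\it Elliptic Problems in Nonsmooth Domains},
Pitman, Boston, 1985.

\bibitem{JP51} R.~Jost and A.~Pais, {\it On the scattering of a particle by a
static potential}, Phys. Rev. {\bf 82}, 840--851 (1951).

\bibitem{Mc00} W.~McLean, {\it Strongly Elliptic Systems and Boundary Integral
Equations}, Cambridge University Press, Cambridge, 2000.

\bibitem{Na01} S.~Nakamura, {\it A remark on the Dirichlet--Neumann decoupling
and the integrated density of states}, J. Funct. Anal. {\bf 179}, 136--152
(2001).

\bibitem{Ne12} J.~Ne\v{c}as, {\it Direct Methods in the Theory of Elliptic
Equations}, Springer, Heidelberg, 2012 (French original 1967).

\bibitem{Sa98} G.~Savar\'e, {\it Regularity results for elliptic equations in
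Lipschitz domains}, J. Funct. Anal. {\bf 152}, 176--201 (1998).

\bibitem{Si05} B.~Simon, {\it Trace Ideals and Their Applications}, 2nd ed.,
Amer. Math. Soc., Providence, RI, 2005.

\bibitem{St70} E.~M.~Stein, {\it Singular Integrals and Differentiability
Properties of Functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
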